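\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Ch}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\cc}{{\rm c}}
\newcommand{\sg}{{\rm s}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

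\begin{document}

\title[Integral Chow groups of K3 surfaces and spherical objects]
{Integral Chow groups of K3 surfaces and spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $X$ be a K3 surface over an arbitrary field of characteristic
zero. We show that the relations of Beauville and Voisin among
zero-cycles hold in $\Ch^2(X)$ up to torsion whose order divides an
absolute constant $2^a3^b$. If the Picard number is at least two, the
same is true for Huybrechts' theorem on Mukai vectors of spherical
objects, and derived equivalences preserve the Beauville--Voisin ring
with coefficients in $\ZZ[1/6]$. Examples over $\QQ$ show that
torsion of order $2$ and of order $3$ does occur. The proofs
combine the vanishing of Segre classes on Hilbert schemes with a
version of the recursion of Ellingsrud, G\"ottsche, and Lehn that has
no denominators.
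\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a field $k$ of characteristic zero, and
let
$$R(X)\subset\Ch^*(X)$$
be the subring generated by $\Pic(X)$ and $\cc_2(X)$. As $\cc_2(X)$
has degree $24$, the failure of a zero-cycle $\zeta$ to be
proportional to it is measured by
$$\delta(\zeta):=24\,\zeta-\deg(\zeta)\,\cc_2(X)\in\Ch^2(X).$$
Recall that $E\in\Db(X)$ is \emph{spherical} if
$\Ext^*(E,E)\simeq k\oplus k[-2]$. Over the complex numbers the
following is known.

\medskip

\noindent{\bf Theorem (Beauville--Voisin, Huybrechts, Voisin).} {\it
Let $k=\CC$. Then {\rm i)} $\delta(\cc_1(L)^2)=0$ for every line
bundle $L$, and {\rm ii)} $\delta(\cc_2(E))=0$ for every spherical
object $E$.}

\medskip

Part i) is proved in \cite{BV}. Part ii) is the main theorem of
\cite{Huy} when the Picard number satisfies $\rho(X)\geq2$, and it is
used there to show that derived equivalences preserve the
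Beauville--Voisin ring. Voisin \cite{V1} removed the assumption on
$\rho(X)$. The statement has since been extended to arbitrary objects
by means of O'Grady's filtration \cite{OG,V1,SYZ}, and to twisted K3
surfaces \cite{CLZZ,LL}.

Over $\CC$ the group $\Ch^2(X)$ is torsion free, so in these papers
one can freely divide by the degree of a curve or of a
correspondence. Over a field which is not algebraically closed, their
results say that $\delta(\cc_1(L)^2)$ and $\delta(\cc_2(E))$ are
torsion, with no uniform bound for the order. This is how the theorem
is applied to number fields in \cite[Sec.\ 5]{Huy}. However, over a
number field \emph{every} zero-cycle of degree zero is expected to be
torsion, by the Bloch--Beilinson conjecture. The torsion is also the
part that carries arithmetic information, for instance through the
pairing with the Brauer group. (See \cite{HT} for derived
equivalences of K3 surfaces over such fields.)

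We prove an integral version. Let $\ind(X)$ be the greatest common
divisor of the degrees of the closed points of $X$. It divides $24$.
We call an object with Mukai vector $(r,\ell,s)$ \emph{even} if $r$,
$s$, and all $(\ell.M)$ with $M\in\Pic(X)$ are even.

\medskip

\noindent{\bf Theorem 1.} {\it Let $X$ be a K3 surface over a field
$k$ of characteristic zero with $\rho(X)\geq2$, and let $E\in\Db(X)$
be spherical.

{\rm i)} One has $8\,\ind(X)\,\delta(\cc_2(E))=0$ in $\Ch^2(X)$.

{\rm ii)} Suppose that $X(k)\ne\varnothing$ and that $E$ is a sheaf.
If $E$ is not even, then $\cc_2(E)\in R(X)$. If $E$ is even, then
$4\,\cc_2(E)\in R(X)$.}

\medskip

Thus $\delta(\cc_2(E))$ is killed by $192$, whatever the field, the
degree of $X$, and the rank of $E$. Some factor is needed for even
sheaves in ii), see Remark \ref{rem:even}.

After inverting $6$ one has the class $c_X:=\cc_2(X)/24$ of degree
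one, and the Mukai vector
$$v^\Ch(E):=\bigl(\rk(E),\cc_1(E),{\rm ch}_2(E)+\rk(E)c_X\bigr)$$
identifies $K_0(X)[1/6]$ with $\Ch^*(X)[1/6]$. By Theorem 1, spherical
objects satisfy $v^\Ch(E)\in R(X)[1/6]$. For the action
$\Phi^\Ch$ of an equivalence $\Phi$ this leads to

\medskip

\noindent{\bf Theorem 2.} {\it Let $\Phi:\Db(X)\to\Db(X')$ be an exact
$k$-linear equivalence between K3 surfaces over a field $k$ of
characteristic zero, with $\rho(X)\geq2$. Then
$$\Phi^\Ch\bigl(R(X)[1/6]\bigr)=R(X')[1/6].$$}

Both results need an integral form of the theorem of Beauville and
Voisin. Here the Picard number plays no role.

\medskip

\noindent{\bf Theorem 3.} {\it Let $L$ be a line bundle on a K3
surface $X$ over a field of characteristic zero. Then
$$\ind(X)\bigl(24\,\cc_1(L)^2-(L.L)\,\cc_2(X)\bigr)=0
\quad\text{in }\Ch^2(X).$$
Hence the torsion subgroup of $R(X)$ is killed by $48\,\ind(X)$, and
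$R^2(X)[1/6]=\ZZ[1/6]\,c_X$.}

\medskip

Neither of the two primes can be avoided.

\medskip

\noindent{\bf Theorem 4.} {\it For $p=2$ and for $p=3$ there is a K3
surface $X$ over $\QQ$, with $X(\QQ)\ne\varnothing$ and
$\rho(X)\geq2$, such that $R(X)$ contains an element of order $p$.}

\medskip

Our proofs do not use rational curves, whose fields of definition we
cannot control. Instead we start from a fact which Voisin \cite{V2}
and Marian, Oprea, and Pandharipande \cite{MOP2} used to compute
Segre numbers: if the determinant of a spherical bundle $V$ generates
the Picard group, then certain Segre classes of the tautological
bundle $V^{[n]}$ vanish. We push this vanishing from the universal
subscheme down to $X$. The result is a linear relation between
$\cc_2(V)$, $\cc_1(V)^2$, and $\cc_2(X)$. We show that it holds with
integral coefficients, and that the coefficient of $\cc_2(V)$ is, up
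to sign, a power of $\rk(V)+2$. Spherical twists then change the rank
and remove the remaining primes. The reduction to Picard number one,
by twisting and deforming $V$, is taken from \cite{Huy}. Segre classes
were used earlier in \cite{MOP1} to obtain relations, with rational
coefficients, on moduli spaces of K3 surfaces.

Section \ref{sect:taut} contains the integrality statement. In Section
\ref{sect:objects} we deduce Theorems 1 and 2 from Theorem 3 and a
proposition on vector bundles. These two are proved in Section
\ref{sect:bundles}. Section \ref{sect:number} gives the consequence
for number fields and the examples.

One would like Theorem 1, i) to hold for $\rho(X)=1$ as well. We have
not been able to prove this. A uniform bound still holds if only the
geometric Picard number is at least two (Corollary
\ref{cor:geometric}). For geometric Picard number one we can treat
only special bundles (Remark \ref{rem:rankone}). We also do not claim
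that the powers of $2$ and $3$ in our bounds are optimal.

\bigskip

\noindent{\bf Notation.} All fields have characteristic zero, and Chow
groups have integral coefficients. We write $\bar X:=X_{\bar k}$ and
$\rho(X):=\rk\,\Pic(X)$. If $X(k)\ne\varnothing$, then $\Pic(X)$ is
the group of Galois invariants of $\Pic(\bar X)$, and so it is a
primitive sublattice. The numerical Mukai vector of $E$ is
$v(E)=(r,\ell,s)$, where $r=\rk(E)$, $\ell=\cc_1(E)$, and
$\chi(E)=r+s$. Thus $\deg\cc_2(E)=(\ell.\ell)/2+r-s$, and
$(\ell.\ell)=2rs-2$ if $E$ is spherical. The total Segre class is
$\sg:=1/\cc$. The coefficient of $z^n$ in a power series $G$ is
written $[z^n]\,G$.

\section{Tautological zero-cycles}\label{sect:taut}

Let $S$ be a smooth projective surface over $k$, not necessarily
connected. Let $\kz_n\subset S^{[n]}\times S$ be the universal
subscheme, $\ki_n$ its ideal sheaf, and $p$, $q$ the projections to
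$S^{[n]}$ and $S$. For $V\in K_0(S)$ put
$V^{[n]}:=p_*(\ko_{\kz_n}\otimes q^*V)$.

We fix a class $V$ of constant rank $r$, and an integral combination
$W\in K_0(S)$ of skyscraper sheaves with associated zero-cycle
$w=-\cc_2(W)$. The class $W^{[n]}$ is supported in codimension two,
and we put
$$\xi:=-\cc_2(W^{[n]})\in\Ch^2(S^{[n]}).$$
For $W=k(x)$ with $x\in S(k)$, this is the class of the locus of
subschemes containing $x$. Consider the zero-cycles
$$\mu_0=\cc_2(V),\ \ \mu_1=\cc_1(V)^2,\ \ \mu_2=\cc_2(S),\ \
\mu_3=\cc_1(V)\cc_1(S),\ \ \mu_4=\cc_1(S)^2,\ \ \mu_5=w,$$
and let $y=(y_0,\ldots,y_5)$ be their degrees. For an integral
polynomial $P$ in $\xi$ and the $\cc_i(V^{[n]})$, homogeneous of
degree $2n$, define
$$\langle P\rangle:=q_*\bigl(p^*P\cdot[\kz_n]\bigr)\in\Ch^2(S).$$

The recursion of \cite{EGL} expresses $\langle P\rangle$ through the
$\mu_j$. In its usual form it orders the $n$ points and so divides by
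factorials. The next proposition avoids this by removing points only
at the marked point of $S$.

\begin{prop}\label{prop:integral}
There are polynomials $a_0,\ldots,a_5$ with rational coefficients,
depending only on $n$, $r$, and $P$, such that for all $(S,V,W)$ the
numbers $a_j(y)$ are integers and
$$\langle P\rangle=\sum_j a_j(y)\,\mu_j\quad\text{in }\Ch^2(S).$$
\end{prop}

\begin{proof}
Let $\kn$ be the nested Hilbert scheme of pairs $Z'\subset Z$ of
lengths $n-1$ and $n$. It is smooth of dimension $2n$. Let
$\varrho:\kn\to S$ be the residual point, and let
$$\pi:\kn\to S^{[n]}\times S,\qquad\sigma:\kn\to S^{[n-1]}\times S$$
be the maps $(Z,\varrho)$ and $(Z',\varrho)$. Write $\kl$ for the line
bundle with fibres $I_{Z'}/I_Z$, and $\lambda:=\cc_1(\kl)$. On
$\kn\times S$, the quotient of the two universal ideal sheaves is
$\kl$, placed on the graph of $\varrho$ (see \cite[Sec.\ 1, 2]{EGL}).
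In $K_0(\kn)$ this gives
\begin{equation}\label{eqn:pullback}
\begin{split}
\pi^*p^*V^{[n]}&=\sigma^*p^*V^{[n-1]}+\kl\cdot\varrho^*V,\\
\pi^*\ki_n&=\sigma^*\ki_{n-1}
-\kl\cdot\varrho^*(\ko_S-\Omega_S+\omega_S).
\end{split}
\end{equation}
The first formula, applied to $W$, yields
$\pi^*p^*\xi=\sigma^*p^*\xi+\varrho^*w$. We also need, for $j\geq0$,
\begin{equation}\label{eqn:push}
\sigma_*\bigl((-\lambda)^j\bigr)=\sg_j(\ki_{n-1}),\qquad
\pi_*\bigl((\varrho^*\cc_1(S)-\lambda)^j\bigr)=\cc_{j+2}(\ki_n).
\end{equation}
Both formulas hold integrally, since both come from presenting $\kn$
as the zero locus of a regular section on a projective bundle
\cite{ES}. For the first, $\sigma$ identifies $\kn$ with
$\PP(\ki_{n-1})$ and $\kl$ with $\ko(1)$, see \cite[Lemma 1.1]{EGL}.
For the second, choose a locally free resolution
$0\to A\to B\to\ki_n\to0$. At a point $(Z,x)$, the kernel of $A\to B$
is ${\rm Tor}_2(\ko_Z,k(x))$, which is the socle of $\ko_{Z,x}$
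tensored with $\omega_S(x)$. So $\kn$ is the zero locus of
$\ko(-1)\to B$ on the bundle of lines in $A$, and $\ko(-1)$ restricts
to $\kl\otimes\varrho^*\omega_S$. This locus has the expected
dimension $2n$. As $\rk(B)=\rk(A)+1$, the push-forward of
$\cc_1(\ko(1))^j\,\cc_{\rm top}(B(1))$ is $\cc_{j+2}(B-A)$.

Now let $\alpha$ be a monomial of degree $2n+2$ on $S^{[n]}\times S$
in $\xi$, $w$, and the Chern classes of $V^{[n]}$, $\ki_n$, $V$, and
$S$. We claim that
$$q_*\alpha=\sum_j\Bigl(\sum_{i\leq n}\int_{S^{[i]}}P_{ij}\Bigr)\mu_j,$$
where the $P_{ij}$ are integral polynomials in $\xi$ and the Chern
classes of $V^{[i]}$, depending only on $n$, $r$, and the shape of
$\alpha$. This is clear if $\alpha$ involves no Chern class of
$\ki_n$, and so for $n=0$. Otherwise, since $\cc_1(\ki_n)=0$, we may
write $\alpha=\cc_{j+2}(\ki_n)\,\alpha'$. By (\ref{eqn:push}),
$$q_*\alpha=q_*\sigma_*\bigl((\varrho^*\cc_1(S)-\lambda)^j\,
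\pi^*\alpha'\bigr).$$
By (\ref{eqn:pullback}), the class in brackets is an integral
polynomial in $\lambda$ and pull-backs under $\sigma$ of the
generators for $n-1$. By (\ref{eqn:push}) again, its image under
$\sigma_*$ is an integral polynomial in these generators. The claim
follows by induction on $n$.

Apply the claim to $p^*P\cdot[\kz_n]=p^*P\cdot\cc_2(\ki_n)$. Only terms
with $i<n$ occur, and their coefficients are integers. Since
$\deg\langle P\rangle=n\int P$, induction on $n$ shows that all the
integrals are universal polynomials in $y$.
\end{proof}

To compute the $a_j$ one can use disconnected complex surfaces. The
vectors $y$ of complex triples $(S,V,W)$ span $\QQ^6$ and are closed
under addition, so they are Zariski dense. The series
$\sum_nz^n\int\sg(V^{[n]})\,e^{u\xi}$ is multiplicative in disjoint
unions, and hence its logarithm is linear in $y$, as in \cite{EGL}.
Replacing $W$ by $2W$ amounts to replacing $u$ by $2u$. Therefore
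\begin{equation}\label{eqn:series}
\sum_{n\geq0}z^n\int_{S^{[n]}}\sg(V^{[n]})\,e^{u\xi}
=\Sigma\cdot e^{uy_5T},\qquad
\Sigma:=A_0^{y_0}\cdots A_4^{y_4},
\end{equation}
for power series $A_j$ and $T$ in $z$ which depend only on $r$. Put
$D:=z\,d/dz$.

\begin{cor}\label{cor:coeff}
For $P=\sg_{2n-2d}(V^{[n]})\,\xi^d$ one has
$$a_j=[z^n]\,(y_5T)^d\,\Sigma\,D\log A_j\ \ (j\leq4),\qquad
a_5=[z^n]\,d\,(y_5T)^{d-1}\,\Sigma\,DT.$$
\end{cor}

\begin{proof}
Call the right hand sides $b_j(y)$, and write $G_y$ for the series
(\ref{eqn:series}). Take a disjoint union $S\sqcup S'$ with invariants
$y$ and $y'$. Over $S^{[i]}\times S'^{[n-i]}$ the universal subscheme
has length $i$ on $S$. So the part of $\langle P\rangle$ lying on $S$
has as its degree the coefficient of $z^nu^d/d!$ in
$$(DG_y)\,G_{y'}=(D\log G_y)\,G_{y+y'}.$$
Thus $\sum a_j(y+y')y_j=\sum b_j(y+y')y_j$. By Zariski density this is
an identity of polynomials in $y$ and $y'$, whence $a_j=b_j$.
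\end{proof}

The series which matter for K3 surfaces were found by Marian, Oprea,
and Pandharipande \cite[Thm.\ 1]{MOP2}. Put
$$f:=1+(r+1)t,\qquad g:=1+(r+2)t,\qquad\kappa:=1+(r+1)(r+2)t.$$
Their theorem states that, after the substitution $z=tf^{r+1}$,
\begin{equation}\label{eqn:MOP}
A_0=f^{-r-1}g^r,\qquad A_1^2=f^rg^{1-r},\qquad
A_2^{24}=f^{r(r+2)}g^{1-r^2}\kappa^{-1}.
\end{equation}
As $dz/dt=f^r\kappa$, one has $D=(tf/\kappa)\,d/dt$. A direct
calculation gives
\begin{equation}\label{eqn:Dlog}
D\log A_0=-t/g,\qquad\text{and, for $r=1$,}\qquad D\log A_1=t/\kappa.
\end{equation}

Suppose now that $S$ is a K3 surface and that $V$ is a spherical
bundle with Mukai vector $(r,\ell,s)$. Then $\mu_3=\mu_4=0$ and
$(y_0,y_1,y_2)=(rs-1+r-s,\,2rs-2,\,24)$, so (\ref{eqn:MOP}) gives
$\Sigma=f^{\chi(V)+1}/\kappa$. Changing variables in the residue of
$G\,\Sigma\,z^{-n-1}dz$, we obtain for every power series $G$
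\begin{equation}\label{eqn:Lagrange}
[z^n]\,G\,\Sigma=[t^n]\,G\,f^m,\qquad m:=\chi(V)-(r+1)n.
\end{equation}
These coefficients will be evaluated with the identity
\begin{equation}\label{eqn:pole}
[t^N]\,\frac{Q(t)}{1+ct}=(-c)^N\,Q(-1/c),
\end{equation}
which holds for $c\neq0$ and all polynomials $Q$ of degree at most $N$.

\section{Mukai vectors of spherical objects}\label{sect:objects}

In this section we prove Theorems 1 and 2. We assume Theorem 3 and the
following proposition, both of which are proved in Section
\ref{sect:bundles}.

\begin{prop}\label{prop:bundle}
Let $V$ be a spherical bundle of rank $r$ on a K3 surface $X$ over
$k$. Suppose that $\det(V)$ is ample and primitive in $\Pic(\bar X)$,
and that $\chi(V)=(r+1)n+m$ with $0\leq m<n$. Then
$$(r+2)^{n-1-m}\,\cc_2(V)\in\ZZ\,\cc_1(V)^2+\ZZ\,\cc_2(X).$$
\end{prop}

The second Chern class induces a homomorphism
$$\gamma:K_0(X)\to\Ch^2(X)/R^2(X),$$
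which vanishes on line bundles and is unchanged by tensoring with
them. The next step is the twisting argument of \cite[Sec.\ 4]{Huy}.

\begin{cor}\label{cor:rank}
Suppose $X(k)\ne\varnothing$ and $\rho(X)\geq2$. If $E$ is a spherical
bundle on $X$, then $\gamma(E)$ is killed by a power of $\rk(E)+2$.
\end{cor}

\begin{proof}
Write $v(E)=(r,\ell,s)$. After a twist we may assume $\ell\ne0$.
Choose a primitive ample class $H$ which is not proportional to
$\ell$, and consider the classes $\ell+rjH$ with $j\in\ZZ$. A prime
dividing one of them divides $\ell\wedge H\neq0$. It does not divide
$r$, because $(\ell.\ell)/2=rs-1$. So only finitely many primes occur,
and each of them excludes at most one residue class of $j$. Hence, for
suitable $j\gg0$, the bundle $V:=E\otimes H^j$ has primitive ample
determinant and $\chi(V)\geq(r+1)^2$. Then $\chi(V)=(r+1)n+m$ with
$0\leq m\leq r<n$, and Proposition \ref{prop:bundle} applies.
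\end{proof}

To vary the rank we need enough spherical bundles over $k$.

\begin{lem}\label{lem:exist}
Suppose $X(k)\ne\varnothing$ and $\rho(X)\geq2$. Then for every
sufficiently large prime $q$ there is a spherical bundle of rank $q$
on $X$.
\end{lem}

\begin{proof}
Modulo $q$, the intersection form on $\Pic(X)$ is non-degenerate of
rank at least two, so it represents $-2$. Thus $(\ell.\ell)=2qs-2$ for
some $\ell\in\Pic(X)$ and $s\in\ZZ$. Choose an ample class
$H\equiv\ell$ modulo $q$. Then $(\ell.H)$ is prime to $q$. On $\bar X$
there exists a $\mu_H$-stable spherical bundle $\bar F$ with Mukai
vector $(q,\ell,s)$, and it is unique up to isomorphism
\cite{Kul,Muk,Yos}.

In particular $\bar F$ is Galois invariant. So there is a bundle $F$
on $X$ with $F_{\bar k}\simeq\bar F^{\oplus j}$, such that $\End(F)$
is a central division algebra of dimension $j^2$. This algebra acts on
the fibre of $F$ at a rational point, and on the cohomology of $F$ and
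of $F\otimes H$. Hence $j$ divides both $q$ and
$\chi(\bar F\otimes H)-\chi(\bar F)=(\ell.H)+q(H.H)/2$. Therefore
$j=1$.
\end{proof}

We will use spherical twists \cite{ST} in the following form. Let $E$
be a spherical bundle and let $F$ be a spherical sheaf without
zero-dimensional subsheaves. If $M$ is sufficiently ample, then
$\Hom(E,F\otimes M)\otimes E\to F\otimes M$ is surjective and the
higher Ext groups from $E$ to $F\otimes M$ vanish. The kernel
$K_M(E,F)=T_E(F\otimes M)[-1]$ is then a spherical bundle. With
$N:=\chi(E,F\otimes M)$ one has
\begin{equation}\label{eqn:twist}
\rk\,K_M(E,F)=N\,\rk(E)-\rk(F),\qquad
\gamma(K_M(E,F))=N\gamma(E)-\gamma(F).
\end{equation}
Note that $M$ can be taken in any congruence class modulo any positive
integer.

We also use Mukai's lemma (\cite{Muk}, cf.\ \cite[Sec.\ 2]{BB}). Call
$E$ \emph{rigid} if $\Ext^1(E,E)=0$. If $A\to E\to B$ is an exact
triangle with $E$ rigid and $\Hom(A,B)=0$, then $A$ and $B$ are rigid.
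In particular a spherical sheaf has no zero-dimensional subsheaves.

\medskip

\begin{proof}[Proof of Theorem 1, {\rm ii)}]
Passing from $E$ to $K_M(\ko_X,E)$ changes only the sign of
$\gamma(E)$ and does not affect evenness. So we may assume that $E$ is
a bundle, say with $v(E)=(r,\ell,s)$. By Corollary \ref{cor:rank}, the
order of $\gamma(E)$ is finite. Let $p$ be a prime dividing it. The
same corollary, applied to $E$ and to the bundles $K_M(\ko_X,E)$,
gives
\begin{equation}\label{eqn:congr}
r\equiv-2,\qquad s+(\ell.M)+r\,(M.M)/2\equiv-2\pmod p
\end{equation}
for all $M\in\Pic(X)$.

Suppose $p$ is odd. Using $0$ and $\pm M$ in (\ref{eqn:congr}), we
find that $s\equiv-2$ and that the intersection form on $\Pic(X)$
vanishes modulo $p$. Then $0\equiv(\ell.\ell)=2rs-2\equiv6$, so $p=3$
and $r\equiv s\equiv1\pmod3$. By Lemma \ref{lem:exist} there is a
spherical bundle $F$ of rank $q\equiv2\pmod3$. Let $M$ be sufficiently
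ample and write $v(F\otimes M)=(q,\ell',s')$. From $qs'\equiv1$ we get
$s'\equiv2$, and hence
$$N=rs'+qs-(\ell.\ell')\equiv1,\qquad Nr-q\equiv2\pmod3.$$
By Corollary \ref{cor:rank}, both $\gamma(F)$ and $\gamma(K_M(E,F))$
have order prime to $3$. By (\ref{eqn:twist}) so has $\gamma(E)$,
which is a contradiction.

Thus the order of $\gamma(E)$ is a power of $2$. If $\gamma(E)\ne0$,
then (\ref{eqn:congr}) with $p=2$ says that $E$ is even. In this case
the bundles $K_M(E,\ko_X)$ have odd rank, so $\chi(E,M)\gamma(E)$ has
odd order and must vanish. This holds for sufficiently ample $M$, and
therefore for all $M$. Now
$$\chi(E,\det(E)^{-1})-\chi(E,\det(E))=2(\ell.\ell)=4(rs-1),$$
and $rs-1$ is odd. Hence $4\gamma(E)=0$.
\end{proof}

\begin{remark}\label{rem:even}
Even bundles are true exceptions. Take a complex K3 surface whose
Picard lattice has a basis $H,C$ with $(H.H)=6$, $(H.C)=2$, and
$(C.C)=-2$. All classes in $R^2(X)$ have even degree. On the other
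hand, by \cite{Kul} there is a spherical bundle with Mukai vector
$(2,H,2)$, and its second Chern class has degree $3$.
\end{remark}

Complexes are handled by breaking them into stable sheaves, which may
be defined only over larger fields.

\begin{lem}\label{lem:devissage}
The class in $K_0(X)$ of a rigid object is an integral combination of
direct images of spherical sheaves on surfaces $X_{k'}$, where $k'/k$
is finite.
\end{lem}

\begin{proof}
Fix a polarization. Apply Mukai's lemma to the truncations of the
object, and then to the torsion and Harder--Narasimhan filtrations of
its cohomology sheaves. This reduces us to a rigid semistable sheaf
$E$. Choose a subsheaf $F$ which is stable over $k$ and has the same
reduced Hilbert polynomial. Let $A\subset E$ be the largest subsheaf
which is an iterated extension of copies of $F$. Then
$\Hom(A,E/A)=0$, so $A$ and $E/A$ are rigid. By induction it suffices
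to treat $[A]$, which is a multiple of $[F]$. As
$\chi(A,A)=2\dim\End(A)>0$, we have $\chi(F,F)>0$.

Let $k'$ be a maximal subfield of the division algebra $\End(F)$. Then
$F$ is the direct image of a sheaf $F'$ on $X_{k'}$ with
$\End(F')=k'$. The sheaf $F_{\bar k}$ is polystable, and it is the
direct sum of the conjugates of $F'$. These are simple, and hence
stable. Two non-isomorphic stable sheaves with the same reduced
Hilbert polynomial have Euler pairing at most zero. So $\chi(F,F)>0$
forces $\chi(F',F')>0$. This number is even and equals
$2-\dim\Ext^1(F',F')$. Thus $F'$ is spherical.
\end{proof}

\begin{proof}[Proof of Theorem 1, {\rm i)}]
Pull-back to the residue field of a closed point, followed by
push-forward, is multiplication by the degree of the point. So it is
enough to prove $8\,\delta(\cc_2(E))=0$ when $X(k)\ne\varnothing$.
Then Theorem 3 gives $\delta(\cc_1(L)^2)=0$ for all $L$, and by
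polarization $2\delta$ vanishes on $R^2(X)$. The same holds over every
finite extension of $k$.

Consider the homomorphism $\nu:=\cc_1^2-2\cc_2:K_0(X)\to\Ch^2(X)$. The
cycle map identifies $\Ch^2(X)$ with the group of classes in $K_0(X)$
of rank zero and trivial determinant, and its inverse is $-\cc_2$.
Under this identification
$\nu(F)=[F]+[F^\vee]-2\,\rk(F)[\ko_X]$. Hence $\nu$, like $\delta$,
commutes with push-forward from finite extensions of $k$. For a
spherical sheaf $F'$ on $X_{k'}$, part ii) gives
$4\,\delta(\nu(F'))=-2\,\delta(4\,\cc_2(F'))=0$. By Lemma
\ref{lem:devissage},
$$8\,\delta(\cc_2(E))=-4\,\delta(\nu(E))=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem 2]
Modulo numerical equivalence $K_0(X)$ has rank $\rho(X)+2$, so
$\rho(X')=\rho(X)$. By symmetry it suffices to prove one inclusion,
and this can be done after localizing at a prime $p\geq5$. By Theorem
3, a class lies in $R(X)_{(p)}$ if and only if $\delta$ kills its
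component of codimension two. This condition can be checked over an
extension of degree prime to $p$. As $\ind(X)$ divides $24$, and as
$\Phi$ is a Fourier--Mukai functor and so extends to larger fields, we
may assume $X(k)\ne\varnothing$.

By Theorem 1, $\Phi^\Ch$ maps Mukai vectors of spherical objects into
$R(X')_{(p)}$. It remains to see that such vectors span $R(X)_{(p)}$.
Line bundles span it modulo $c_X$, and their span contains
$(L.M)\,c_X$ for all $L,M\in\Pic(X)$. So we are done unless the
intersection form vanishes modulo $p$. In that case use Lemma
\ref{lem:exist} to choose a spherical bundle $F$ with
$v(F)=(q,\ell,s)$ and $q\equiv2\pmod p$. Then
$$v^\Ch(\det F)+(q-1)\,v^\Ch(\ko_X)-v^\Ch(F)=\deg(\cc_2(F))\,c_X.$$
Since $qs\equiv1$, we have $\deg\cc_2(F)\equiv q-s\equiv3/2$, which is
a unit modulo $p$.
\end{proof}

\section{Spherical vector bundles: Proof of Proposition
\ref{prop:bundle} and of Theorem 3}\label{sect:bundles}

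We first reduce to geometric Picard number one. It is essential that
this can be done without enlarging the residue field $k$.

Let $L\in\Pic(X)$ be ample and primitive in $\Pic(\bar X)$. The
universal deformation of $(X,L)$ is a smooth projective family over
$k[[t_1,\ldots,t_{19}]]$, with tangent space
$\cc_1(L)^\perp\subset H^1(X,T_X)$. Let $X_\eta$ be its generic fibre.
Then
$$\Pic(\bar X_\eta)=\ZZ L.$$
To check this we may suppose $k=\bar k$. Specialization embeds
$\Pic(\bar X_\eta)$ into $\Pic(X)$, and the Galois action on
$\Pic(\bar X_\eta)$ is trivial. So some power of a given line bundle
$M$ on $\bar X_\eta$ is defined on $X_\eta$, and it extends over the
regular total space. Thus $\cc_1(M)$ is orthogonal to
$\cc_1(L)^\perp$, and $M$ is a multiple of the primitive class $L$.

A rational point of $X$ extends to a section of the family, by
smoothness. A spherical bundle $V$ with $\det(V)=L$ extends as well.
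Indeed, the trace $\Ext^2(V,V)\to H^2(X,\ko_X)$ is bijective, and it
maps the obstructions for $V$ to those for $L$
\cite[Sec.\ 4.5]{HL}. The extension is spherical on $X_\eta$ by
semicontinuity.

Finally, set $t_1,\ldots,t_{19}$ equal to zero one after the other.
The specialization maps for these discrete valuations
\cite[Sec.\ 20.3]{Ful} compose to a ring homomorphism
$\Ch^*(X_\eta)\to\Ch^*(X)$, which is compatible with Chern classes of
bundles on the family. Hence \emph{any relation between $\cc_2(V)$,
$\cc_1(L)^2$, and $\cc_2(X)$ may be proved on $X_\eta$}.

\medskip

The following vanishing is due to Voisin \cite{V2} for line bundles
and to Marian, Oprea, and Pandharipande \cite{MOP2} in higher rank. We
include the proof, since we need it in the integral Chow ring and in
all degrees.

\begin{lem}\label{lem:vanishing}
Suppose that $\Pic(\bar X)=\ZZ L$ with $L$ ample, and that $V$ is a
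spherical bundle of rank $r$ with $\det(V)=L$. If
$m:=\chi(V)-(r+1)n\geq0$, then
$$\sg_j(V^{[n]})=0\quad\text{in }\Ch^j(X^{[n]})\quad\text{for all }
j>n+m.$$
\end{lem}

\begin{proof}
Spherical bundles on $\bar X$ are $\mu$-stable, as the Picard number is
one \cite[Prop.\ 3.14]{Muk}. In particular $H^2(V)=0$. We show that
$H^1(V\otimes I_Z)=0$ for every $Z\subset\bar X$ of length $n'\leq n$.
If not, Serre duality gives a non-split extension
$$0\to V^\vee\to G\to I_Z\to0.$$
Suppose that a non-zero subsheaf $G'\subset G$ has $\cc_1(G')=aL$ with
$a\geq0$. Non-zero subsheaves of $V^\vee$ have negative degree, so
$G'\cap V^\vee=0$. Thus $G'$ maps isomorphically onto a subsheaf of
finite colength in $I_Z$, over which the extension splits. But
$\Ext^1(I_Z/G',V^\vee)=0$ because $V$ is locally free. So the extension
itself splits, which is a contradiction. Hence every non-zero subsheaf
of $G$ has $a\leq-1$. As $\cc_1(G)=-L$, the sheaf $G$ is $\mu$-stable,
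and $\chi(G,G)\leq2$. This contradicts
$$\chi(G,G)=2+(2-2n')+2(\chi(V)-rn')\geq4+2m.$$

Therefore $h^0(V)=\chi(V)$, and $H^0(V)\otimes\ko\to V^{[n]}$ is
surjective. Its kernel is a vector bundle on $X^{[n]}$ of rank
$\chi(V)-rn=n+m$, with total Chern class $\sg(V^{[n]})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bundle}]
We may assume that $\det(V)$ generates $\Pic(\bar X)$. Since $m<n$,
Lemma \ref{lem:vanishing} gives $\sg_{2n}(V^{[n]})=0$. By Proposition
\ref{prop:integral} with $W=0$,
$$a_0\,\cc_2(V)+a_1\,\cc_1(V)^2+a_2\,\cc_2(X)=0$$
with integers $a_j$. Corollary \ref{cor:coeff} and
(\ref{eqn:Dlog})--(\ref{eqn:pole}) yield
$$a_0=-[t^{n-1}]\,\frac{(1+(r+1)t)^m}{1+(r+2)t}
=(-1)^n(r+2)^{n-1-m}.\qedhere$$
\end{proof}

For a line bundle the same relation shows that $\delta(\cc_1(L)^2)$ is
killed by a power of $6$, but the power grows with $(L.L)$. We insert
powers of $\xi$ to obtain a uniform bound. For this we need the series
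$T$ of (\ref{eqn:series}).

\begin{lem}\label{lem:T}
For $r=1$ one has $T=t(1+3t)$, and so $DT=t(1+2t)$.
\end{lem}

\begin{proof}
The cases $n=0,1$ of (\ref{eqn:series}) give $T=t+O(t^2)$. For
$n\geq2$, take a complex K3 surface with $\Pic(X)=\ZZ L$, $L$ ample,
and $(L.L)=4n-4$. Let $V=L$ and $W=k(x)$. Then $m=0$, and
(\ref{eqn:Lagrange}) gives
$$[t^n]\,T=\int_{X^{[n]}}\sg_{2n-2}(L^{[n]})\,\xi.$$
For $n\geq3$ this vanishes by Lemma \ref{lem:vanishing}. For $n=2$,
the class $\xi$ is represented by the blow-up of $X$ at $x$, with
exceptional curve $C$. There $L^{[2]}$ is an extension of the trivial
line bundle by $L(-C)$. So the integral is $(L.L)-1=3$.
\end{proof}

\begin{prop}\label{prop:line}
Suppose $X(k)\ne\varnothing$. Let $L\in\Pic(X)$ be ample and primitive,
with $(L.L)=2h$. If $h=2e+3m+4d$ with integers $e,m,d\geq0$, then
$$2^{e+2m}\,3^{e+d}\,\cc_1(L)^2\in\ZZ\,\cc_2(X).$$
\end{prop}

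\begin{proof}
Again we may assume $\Pic(\bar X)=\ZZ L$. Take $V=L$, $W=k(x)$ for a
rational point $x$, and $n:=e+m+2d+1$. Then $\chi(L)=h+2=2n+m$ and
$2n-2d>n+m$. So $P:=\sg_{2n-2d}(L^{[n]})\,\xi^d$ vanishes by Lemma
\ref{lem:vanishing}, and Proposition \ref{prop:integral} gives
$$a_1\,\cc_1(L)^2+a_2\,\cc_2(X)+a_5\,[x]=0$$
with integers $a_j$. We compute them with Corollary \ref{cor:coeff},
Lemma \ref{lem:T}, and (\ref{eqn:Dlog})--(\ref{eqn:pole}). If $d=0$,
then $a_5=0$. If $d>0$, then
$$a_5=d\,[t^n]\,t^d(1+3t)^{d-1}(1+2t)^{m+1}=0,$$
because the polynomial has degree $2d+m<n$. Finally,
$$a_1=[t^{e+m+d}]\,\frac{(1+2t)^m(1+3t)^d}{1+6t}
=(-6)^{e+m+d}\Bigl(\frac23\Bigr)^{m}\Bigl(\frac12\Bigr)^{d}
=\pm\,2^{e+2m}\,3^{e+d}.\qedhere$$
\end{proof}

For $h=2,3,4$ the proposition says that $\cc_2(X)$ equals $6$, $4$,
and $3$ times $\cc_1(L)^2$, respectively. These are the familiar
formulas for the complete intersection K3 surfaces in $\PP^3$,
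$\PP^4$, and $\PP^5$.

\begin{proof}[Proof of Theorem 3]
Passing to the residue fields of closed points, we may assume
$X(k)\ne\varnothing$. First let $L$ be ample and primitive, with
$(L.L)=2h$. The integers $j$ with $j\,\cc_1(L)^2\in\ZZ\,\cc_2(X)$ form
an ideal $J$. By comparing degrees, it suffices to show $24\in J$.

Let $h\geq2$. Write $h=2e+3m+4d$ with
$$(e,m)=(0,0),\ (1,1),\ (1,0),\ (0,1)\quad\text{for}\quad
h\equiv0,1,2,3\pmod4.$$
Then Proposition \ref{prop:line} shows that $8\cdot3^b\in J$ for some
$b$. Next write $h=2e+3m+4d$ with
$$(e,d)=(0,0),\ (0,1),\ (1,0)\quad\text{for}\quad h\equiv0,1,2\pmod3.$$
This shows that $3\cdot2^a\in J$ for some $a$. Hence $24\in J$. If
$h=1$, then $X_\eta$ is a sextic in the smooth locus of
$\PP(1,1,1,3)$. The Euler and normal bundle sequences give
$\cc_2(X)=12\,\cc_1(L)^2$.

It follows that $\delta(\cc_1(L)^2)=0$ for every ample $L$. For
arbitrary $L$ and ample $H$, apply this to $L\otimes H^j$. We get
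$\delta(\cc_1(L)^2)+2j\,\delta(\cc_1(L)\cc_1(H))=0$ for all $j\gg0$,
and so $\delta(\cc_1(L)^2)=0$. This proves the displayed relation of
Theorem 3. By polarization, $2\,\ind(X)\,\delta$ vanishes on $R^2(X)$
for any $X$. The remaining assertions follow, as $\delta$ is
multiplication by $24$ on cycles of degree zero.
\end{proof}

\begin{remark}\label{rem:rankone}
Proposition \ref{prop:bundle} does not require $\rho(X)\geq2$. If
$\Pic(\bar X)=\ZZ L$ with $L$ ample, it applies to all spherical
bundles with Mukai vector $(r,L,s)$ and $s>r(r+1)$. But on such a
surface the determinant cannot in general be made primitive by
twisting. The sheaf $G$ in the proof of Lemma \ref{lem:vanishing} may
then be unstable, and our argument breaks down.
\end{remark}

\section{K3 surfaces over number fields}\label{sect:number}

For a number field $k$ and $\rho(\bar X)\geq2$, it is shown in
\cite[Sec.\ 5]{Huy} that $\delta(\cc_2(E))$ vanishes over $\CC$, so
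that it is torsion. Under the same hypothesis we can now bound its
order.

\begin{cor}\label{cor:geometric}
There is an integer $N>0$ with the following property. If $X$ is a K3
surface over a field of characteristic zero with $\rho(\bar X)\geq2$,
then $N\,\delta(\cc_2(E))=0$ for every spherical object $E\in\Db(X)$.
\end{cor}

\begin{proof}
By Minkowski's theorem, the orders of the finite subgroups of
${\rm GL}_{20}(\ZZ)$ have a common multiple $N_0$. The Galois group
acts trivially on $\Pic(\bar X)$ over an extension $k'$ whose degree
divides $N_0$, and then $\rho(X_{k'})\geq2$. By Theorem 1 one can take
$N=192\,N_0$.
\end{proof}

It remains to construct the examples of Theorem 4. By Theorem 3, every
class of degree zero in $R^2(X)$ is torsion. So it suffices to find
such a class together with a homomorphism from $\Ch^2(X)$ to a group
of exponent $p$ which does not kill it.

\begin{proof}[Proof of Theorem 4 for $p=2$]
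Choose binary quartic forms $e_1,e_2,e_3$ over $\QQ$ such that
$e_2-e_1$ and $e_3-e_2$ are positive definite, and such that the three
differences have twelve distinct roots. The minimal resolution $X$ of
the Weierstrass fibration
$$y^2=(x-e_1)(x-e_2)(x-e_3)$$
over $\PP^1$ is a K3 surface, and none of its singular fibres is real.
So $X(\RR)$ is the disjoint union of two open and closed subsets. One
of them, $U:=\{e_1\leq x\leq e_2\}$, contains the real points of the
section $C_1=(e_1,0)$. The other contains the real points of the zero
section $C_0$.

Counting the real points in $U$ modulo two defines a homomorphism
$\Ch^2(X)\to\ZZ/2\ZZ$. Indeed, a rational function on a smooth
projective real curve has an even total number of zeros and poles on
each real circle. If $F$ is a fibre over a rational point, then
$F\cdot(C_1-C_0)\in R^2(X)$ has degree zero and non-zero image.
\end{proof}

\begin{proof}[Proof of Theorem 4 for $p=3$]
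Let $K/\QQ$ be a cyclic cubic extension, and let $b\in\QQ^*$ be an
element which is not a norm from $K$. Choose a linear form $l$ and a
quadratic form $Q$ on $\PP^2_\QQ$, and let $N_0$ and $N_\infty$ be the
norms of two linear forms over $K$. With $u$ the coordinate on
$\PP^1$, define $X\subset\PP^2\times\PP^1$ by
$$(1-u/b)\,N_0+u\,lQ+u(u-b)\,N_\infty=0.$$
This surface has bidegree $(3,2)$. Its fibres over $u=0,b,\infty$ are
the cubic curves defined by $N_0$, $lQ$, and $N_\infty$.

For a general choice of the forms, $X$ is smooth. To see this we can
work over $\bar\QQ$ and rescale the three cubics independently. They
have no common zero, so by Bertini's theorem $X$ can be singular only
at the nodes of the three special fibres. At these nodes the
derivative of the equation along $\PP^1$ is non-zero for general
scalars. The parameter space is an affine space over $\QQ$, so we
obtain a smooth K3 surface over $\QQ$.

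The divisor of the function $u$ is a norm from $X_K$. Hence the cyclic
algebra $(K/\QQ,u)$ defines a class in ${\rm Br}(X)$. Pairing with it
gives a homomorphism
$$\varphi:\Ch^2(X)\to\QQ^*/N_{K/\QQ}(K^*)$$
to a group of exponent $3$. It sends a closed point $x$ with
$u(x)\ne0,\infty$ to the norm of $u(x)$ from the residue field of $x$
to $\QQ$.

Let $H$ be the pull-back of $\ko_{\PP^2}(1)$, and let $C$ be the line
$\{l=0,\,u=b\}$. The class $H\cdot C$ is represented by a rational
point of $C$, so $\varphi(H\cdot C)=b$. The class $H^2$ is represented
by the fibre of $X\to\PP^2$ over a general rational point. The product
of the two values of $u$ on this fibre is $N_0/N_\infty$, which is a
norm. Thus $\varphi(H^2)=1$. So $2\,H\cdot C-H^2\in R^2(X)$ has degree
zero, and its image $b^2$ is non-trivial.
\end{proof}

\begin{remark}
In both examples the torsion class is a combination of products of
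divisors. Viewed in $K_0(X)$, it is a combination of classes of line
bundles. So over $\QQ$ the subgroup of $K_0(X)$ generated by the
spherical objects need not embed into the Mukai lattice, whereas over
$\CC$ it always does. By Theorems 1 and 3, for $\rho(X)\geq2$ it does
embed after inverting $6$, over every field of characteristic zero.
\end{remark}

\end{document}
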